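\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Squares of BKP tau functions and Pauli matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van de Leur and Orlov showed that squaring a tau function of the large BKP hierarchy, or of
its two-sided version, produces a two-component KP, respectively 2-KP, tau function. We give
a short proof. Once the fermions are written with Pauli matrices, the group element, the
flows and the charged vacua on the KP side are all tensor squares, and the relation states
that a matrix element of $H\ot H$ is the square of a matrix element of $H$. No factorization
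lemma for expectation values is needed, and even and odd charges are treated together.
\end{abstract}

\section{Introduction}

Date, Jimbo, Kashiwara and Miwa \cite{DJKM} found that the square of a tau function of
their (small) BKP hierarchy is a KP tau function with vanishing even times. A relation of
the same kind between the Pfaff lattice and the Toda lattice of Ueno and Takasaki \cite{UT}
is due to Adler, Shiota and van Moerbeke \cite{ASM}. Van de Leur and Orlov
\cite[Propositions 1 and 3]{LO} extended it to the large BKP hierarchy of Kac and van de Leur
\cite{KL} and to the two-sided hierarchy, 2-BKP. Their result is the subject of this note.

In \cite{DJKM} and \cite{LO} the KP fermions are split into two anticommuting families of
type B, and a BKP group element $h$ gives the KP group element $h\hat h$. The two families
share one vacuum, on which their zero modes are not independent. Two steps of the proof in
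\cite{LO} are spent on this. First the charged vacua are rewritten as words in both
families, in four cases according to the sign and the parity of the charge. Then the
expectation value of such a word is split into a product. The second step is taken for
granted in \cite{LO}. It is the factorization lemma, stated with its three parity cases by
Harnad and Orlov \cite[Lemma 2.2]{HO}. For polynomial tau functions of the small BKP
hierarchy, van de Leur \cite{L} carries it out by Wick's theorem and Caianiello's expansion
of a Pfaffian.

We keep the element $h\hat h$, which is part of the statement, and the one-line identity for
the currents from \cite{LO}. But we let each family act on its own copy of the ordinary
one-component Fock space, and we put the anticommutation between the families into a factor
$\C^2$. Then there is nothing to factorize, and one recursion gives all charged vacua.
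The device is classical \cite{JW}, \cite{BW}. Its closest earlier use known to us is the
twisted bosonization of the small BKP fermions in \cite[Section 4]{L}, where a Grassmann
variable supplies the $\C^2$. The idea that Pl\"ucker coordinates come from the tensor square
of a spinor goes back to Cartan \cite{C}; see Balogh, Harnad and Hurtubise \cite{BHH}.

The whole proof is in Sections 2 and 3. Sections 4 and 5 contain further formulas, on which
the proof does not depend. We first fix the notation, with the conventions of \cite{LO}.

\paragraph{Fermions and two-component 2-KP tau functions.}
Take fermions $\psi^{(a)}_j,\psi^{\dag(a)}_j$, where $a=1,2$ and $j\in\Z$, and one extra pair
$\psi,\psi^\dag$. The only nonzero anticommutators are
$[\psi^{(a)}_j,\psi^{\dag(a)}_j]_+=[\psi,\psi^\dag]_+=1$. The Fock space $F$ is the module,
with a scalar product for which $\dag$ is the adjoint, generated by a unit vector $|0\ra$
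such that
\begin{equation}\label{vac}
\psi^\dag|0\ra=0,\qquad \psi^{(a)}_j|0\ra=\psi^{\dag(a)}_{-1-j}|0\ra=0\quad (j<0).
\end{equation}
These properties determine $F$: ordered monomials in the other generators, applied to
$|0\ra$, form an orthonormal basis, and the anticommutators prescribe the action on it.
Left vectors are the adjoints of right vectors. Put $\Psi^{(a)}_0=1$ and
\[
\Psi^{(a)}_n=\psi^{(a)}_{n-1}\cdots\psi^{(a)}_0\quad(n>0),\qquad
\Psi^{(a)}_n=\psi^{\dag(a)}_{n}\cdots\psi^{\dag(a)}_{-1}\quad(n<0).
\]
If $u$ satisfies the conditions (\ref{vac}) for the component $a$, then
\begin{equation}\label{ladder}
\psi^{(a)}_n\Psi^{(a)}_nu=\Psi^{(a)}_{n+1}u,\qquad
\psi^{\dag(a)}_n\Psi^{(a)}_{n+1}u=\Psi^{(a)}_nu\qquad(n\in\Z).
\end{equation}
The charged vacua and the currents are
\[
|n,m,\kappa\ra=\Psi^{(2)}_m\Psi^{(1)}_n\psi^\kappa|0\ra\quad(\kappa=0,1),\qquad
\alpha^{(a)}_k=\sum_{j\in\Z}\psi^{(a)}_j\psi^{\dag(a)}_{j+k}\quad(k\neq0).
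\]
The Lie algebra $gl_\infty$ consists of constants and normally ordered quadratic expressions
with one daggered and one undaggered fermion in each term. For $g$ in the corresponding
group $GL_\infty$, the two-component 2-KP tau function is
\begin{equation}\label{tauKP}
\tau^{[\kappa]}_{n,m}(t^{(1)},t^{(2)};\bar t^{(1)},\bar t^{(2)}|g)=
\la n,-n,\kappa|\,e^{\sum_a\sum_{k>0}t^{(a)}_k\alpha^{(a)}_k}\,g\,
e^{\sum_a\sum_{k>0}\bar t^{(a)}_k\alpha^{(a)}_{-k}}\,|m,-m,\kappa\ra .
\end{equation}
For $\kappa=0$ this is $\tau^{(0)}_{n,m,0}$ of \cite{LO}. We carry $\kappa=1$ along because
of the sign discussed in Remark \ref{sign}.

\paragraph{Fermions of type B and 2-BKP tau functions.}
Let $W$ be the vector space with basis $\varphi,\psi_j,\psi_j^\dag$, $j\in\Z$. Define linear
maps $v\mapsto v^\pm$ by the table below, and let $v$ and $\hat v$ act on $F$ as shown:
\begin{equation}\label{hat}
\renewcommand{\arraystretch}{1.4}
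\begin{array}{c|ccc}
v&\varphi&\psi_j&\psi^\dag_j\\ \hline
v^+&\psi&\psi^{(1)}_j&\psi^{(2)}_{-1-j}\\
v^-&\psi^\dag&\psi^{\dag(2)}_{-1-j}&\psi^{\dag(1)}_j
\end{array}
\qquad\qquad
v=\frac{v^++v^-}{\sqrt2},\qquad \hat v=i\,\frac{v^+-v^-}{\sqrt2}.
\end{equation}
This is a change of generators, with inverse $v^\pm=(v\mp i\hat v)/\sqrt2$. The only nonzero
anticommutators of the new generators are $[\psi_j,\psi^\dag_j]_+=[\varphi,\varphi]_+=1$ and
the same with hats. The dagger is still the adjoint, and $\varphi,\hat\varphi$ are
self-adjoint. Define $\Psi_n$ like $\Psi^{(a)}_n$, without the superscript, and put
\[
|n\ra=\Psi_n(\sqrt2\varphi)^n|0\ra,\qquad
\beta_k=\sum_{j\in\Z}\psi_j\psi^\dag_{j+k}\quad(k\ne0).
\]
The group $B_\infty$ is generated by the elements $e^X$, with $X$ normally ordered and
quadratic in $W$. For $h\in B_\infty$ the 2-BKP tau function is
\begin{equation}\label{tauB}
\tau^B_{n,m}(s,\bar s|h)=\la n|H|m\ra,\qquad
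H=e^{\sum_{k>0}s_k\beta_k}\,h\,e^{\sum_{k>0}\bar s_k\beta_{-k}} .
\end{equation}

We will use only that $h$ is an even expression in $W$. Infinite sums are allowed whenever
the matrix elements of $h$ exist, as numbers or as formal series in parameters. Tau functions
are read as formal series in the times, so each coefficient is a finite linear combination
of matrix elements.

We write $\hat h$ for the result of putting a hat on every fermion in $h$. By (\ref{hat}),
\begin{equation}\label{quad}
vw+\hat v\hat w=v^+w^-+v^-w^+\qquad(v,w\in W).
\end{equation}
So $X+\hat X\in gl_\infty$ for $X$ as above. Even expressions with and without hats commute,
hence $g=h\hat h$ lies in $GL_\infty$ for every $h\in B_\infty$ (see also the Appendix).

\section{A realization of the Fock space by Pauli matrices}

Let $S$ be the ordinary Fock space of the fermions $\psi_j,\psi_j^\dag$ alone, with vacuum
$|0)$ and charged vacua $|n)=\Psi_n|0)$. We let $\sqrt2\varphi$ act on $S$ as
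$(-1)^{\rm charge}$, so that all anticommutation relations of $W$ hold on $S$. Let
$\xi_0,\xi_1$ be the standard basis of $\C^2$ and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=-i\sigma_1\sigma_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]

\begin{Lemma}\label{model}
The space $F$ can be identified unitarily with $S\ot S\ot\C^2$ in such a way that
\begin{equation}\label{pauli}
v=v\ot1\ot\sigma_1,\qquad \hat v=1\ot v\ot\sigma_2\quad(v\in W),\qquad
\psi^\kappa|0\ra=|0)\ot|0)\ot\xi_\kappa .
\end{equation}
\end{Lemma}

\noindent{\bf Proof.}
We check the properties that determine $F$. The matrices $\sigma_1,\sigma_2$ are Hermitian,
anticommute and have square $1$, so the operators in (\ref{pauli}) have the required
anticommutators and adjoints. Put $u=|0)\ot|0)\ot\xi_0$. Since $\sqrt2\varphi|0)=|0)$,
\[
\varphi^\pm u=|0)\ot|0)\ot\tfrac12(\sigma_1\mp i\sigma_2)\xi_0,\qquad\text{that is,}\qquad
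\psi u=|0)\ot|0)\ot\xi_1,\quad \psi^\dag u=0 .
\]
The other operators in (\ref{vac}) are the $v^\pm$ with $v=\psi_j$ or $\psi^\dag_{-1-j}$,
$j<0$. They kill $u$ because $v|0)=0$. Finally, every vector of $S$ is $y|0)$ for some even
$y$, since an odd monomial may be multiplied on the right by $\sqrt2\varphi$. For even $y,y'$
we have $y\hat y'\psi^\kappa u=y|0)\ot y'|0)\ot\xi_\kappa$, so $u$ generates the space.
\hfill$\square$

\section{The square of the tau function}

We now read both tau functions in this realization. In an even expression the Pauli
matrices cancel, monomial by monomial. Thus $H$ acts as $H\ot1\ot1$, $\hat H$ acts as
$1\ot H\ot1$, and $|n\ra=|n)\ot|0)\ot\xi_0$. Therefore
\begin{equation}\label{HH}
\tau^B_{n,m}=(n|H|m),\qquad H\hat H=H\ot H\ot1 .
\end{equation}
Each entry of this matrix product has a single term, so no question of convergence arises.
By (\ref{quad}),
\[
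\beta_k+\hat\beta_k=\sum_j\left(\psi^{(1)}_j\psi^{\dag(1)}_{j+k}
+\psi^{\dag(2)}_{-1-j}\psi^{(2)}_{-1-j-k}\right)=\alpha^{(1)}_k-\alpha^{(2)}_k .
\]
Hence $H\hat H$ is the operator between the vacua in (\ref{tauKP}) when $g=h\hat h$,
$t^{(1)}=-t^{(2)}=s$ and $\bar t^{(1)}=-\bar t^{(2)}=\bar s$.

It remains to find these vacua. If $v^2=0$, then $v^-v^+=-iv\hat v=v\ot v\ot\sigma_3$. Taking
$v=\psi_n$ and $v=\psi_n^\dag$, we get from (\ref{ladder})
\begin{equation}\label{step}
\begin{aligned}
\psi_n\ot\psi_n\ot\sigma_3=\psi^{\dag(2)}_{-1-n}\psi^{(1)}_n&:\quad
|n,-n,\kappa\ra\longmapsto(-1)^n|n+1,-n-1,\kappa\ra,\\
\psi^\dag_n\ot\psi^\dag_n\ot\sigma_3=\psi^{\dag(1)}_n\psi^{(2)}_{-1-n}&:\quad
|n+1,-n-1,\kappa\ra\longmapsto(-1)^n|n,-n,\kappa\ra .
\end{aligned}
\end{equation}
The sign comes from moving one fermion past $\Psi^{(2)}_{-n}$. Going up or down from $n=0$
gives, for all $n\in\Z$,
\begin{equation}\label{vacua}
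|n,-n,\kappa\ra=\epsilon_n\,|n)\ot|n)\ot\xi_\kappa,\qquad
\epsilon_n=(-1)^{\frac{n(n-1)}2+\kappa n},
\end{equation}
because $\epsilon_0=1$ and $\epsilon_{n+1}=(-1)^{n+\kappa}\epsilon_n$. The matrix element of
$H\ot H\ot1$ between two such vectors is $\epsilon_n\epsilon_m(n|H|m)^2$. We have proved

\begin{Proposition}\label{main}
For every even $h$, in particular for $h\in B_\infty$, for all $n,m\in\Z$ and for $\kappa=0,1$,
\[
\left(\tau^B_{n,m}(s,\bar s|h)\right)^2=
(-1)^{\frac{n(n-1)}2+\frac{m(m-1)}2+\kappa(n+m)}\,
\tau^{[\kappa]}_{n,m}(s,-s;\bar s,-\bar s|h\hat h).
\]
The case $m=0$, $\bar s=0$ is the relation between the large BKP and the two-component KP
tau functions.
\end{Proposition}

\begin{Remark}\label{sign}\small
The sign printed in Propositions 1 and 3 of the preprint \cite{LO} is
$(-1)^{n(n+1)/2+m(m+1)/2}$. Proposition \ref{main} gives exactly this sign for $\kappa=1$.
For the vacua with $\kappa=0$, which are the ones written in \cite{LO}, it has to be
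multiplied by $(-1)^{n+m}$. The difference arises in the proof of Lemma 1 there, where
$\la0|\varphi\hat\varphi=\frac i2\la0|$ is used with the opposite sign. Section \ref{example}
confirms the correction by a direct calculation.
\end{Remark}

\section{Miwa shifts}

The comparison of wave functions in \cite{LO} rests on four identities for shifted times.
They also follow from (\ref{vacua}). Put $\psi(z)=\sum_j\psi_jz^j$,
$\psi^\dag(z)=\sum_j\psi^\dag_jz^{-j-1}$, $x=z^{-1}$ and $[x]=(x,x^2/2,x^3/3,\dots)$. With
$E=\exp\sum_{k>0}x^k\beta_k/k$, the bosonization formulas \cite{JM} read
\[
(n+1|\psi(z)=z^n(n|E^{-1},\qquad (n-1|\psi^\dag(z)=z^{-n}(n|E .
\]
Take $(w,v)=(\psi^\dag_n,z^{-n}\psi(z))$ for the upper signs below, and
$(w,v)=(\psi_{n-1},z^{n}\psi^\dag(z))$ for the lower signs. Then
\[
(n|w=(n\pm1|,\qquad (n|v=x\,(n\mp1|E^{\mp1},\qquad (n|wv=(n|E^{\mp1}.
\]
The last formula holds equally for each of the two components. By the table (\ref{hat}),
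inserting $w^\mp v^\pm$ next to the left vacuum in (\ref{tauKP}) therefore shifts $t^{(1)}$ by
$\mp[x]$, and inserting $w^\pm v^\mp$ shifts $t^{(2)}$ by $\pm[x]$. Lemma \ref{model} gives
\[
w^\mp v^\pm=\tfrac12(wv\ot1+1\ot wv)\ot1\pm\tfrac12(w\ot v+v\ot w)\ot\sigma_3 ,
\]
and $w^\pm v^\mp$ differs only in the sign of the last term. Multiplying by $H\ot H\ot1$ and
using (\ref{vacua}), we obtain

\begin{Proposition}\label{miwa}
Let $g=h\hat h$ and $\bar t^{(1)}=-\bar t^{(2)}=\bar s$, and omit these arguments. Then
\begin{align*}
\epsilon_n\epsilon_m\tau^{[\kappa]}_{n,m}(s\mp[x],-s)&=
\tau^B_{n,m}(s)\tau^B_{n,m}(s\mp[x])
\pm(-1)^\kappa x\,\tau^B_{n\pm1,m}(s)\tau^B_{n\mp1,m}(s\mp[x]),\\
\epsilon_n\epsilon_m\tau^{[\kappa]}_{n,m}(s,-s\pm[x])&=
\tau^B_{n,m}(s)\tau^B_{n,m}(s\mp[x])
\mp(-1)^\kappa x\,\tau^B_{n\pm1,m}(s)\tau^B_{n\mp1,m}(s\mp[x]).
\end{align*}
\end{Proposition}

As in Remark \ref{sign}, the signs for $\kappa=1$ are those printed in Sections 5 and 6 of
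\cite{LO}.

\section{An example: the semi-infinite lattices}\label{example}

We evaluate (\ref{tauKP}) directly for the element considered in \cite[Section 7]{LO},
\[
h=\exp\Big(\tfrac12\sum_{j,l\ge0}A_{jl}\psi_j\psi_l+\sqrt2\,a\varphi\Big),\qquad
a=\sum_{j\ge0}a_j\psi_j,\qquad A_{jl}=-A_{lj},
\]
with finite sums. Take $\kappa=m=0$ and let the barred times vanish. All the $\psi_j^\pm$
anticommute, and (\ref{quad}) gives
\[
h\hat h|0\ra=e^{-\sum A_{jl}\psi_l^-\psi_j^+}\,e^{\sqrt2(a^+\psi^\dag+a^-\psi)}|0\ra
=e^{-\sum A_{jl}\psi_l^-\psi_j^+}\left(1+a^-a^++\sqrt2\,a^-\psi\right)|0\ra .
\]
The term with $\psi$ does not contribute to $\tau^{[0]}$. What is left is
$\exp\big(\sum(a_ja_l-A_{jl})\psi^-_l\psi^+_j\big)|0\ra$. Define $p_k$ by
$\sum_k p_k(t)z^k=\exp\sum_k t_kz^k$. The flows replace $\psi_j^+$ by
$\sum_kp_k(t^{(1)})\psi^+_{j-k}$ and $\psi_l^-$ by $\sum_rp_r(-t^{(2)})\psi^-_{l-r}$, and the
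negative modes kill $|0\ra$. So the matrix $a_ja_l-A_{jl}$ becomes
\[
\mathbf m_{jl}(t^{(1)},t^{(2)})=
\sum_{k,r\ge0}\left(a_{j+k}a_{l+r}-A_{j+k,l+r}\right)p_k(t^{(1)})\,p_r(-t^{(2)}).
\]
For $N\ge0$ the coefficient of $\prod_{0\le j<N}\psi_j^-\psi_j^+$ in the exponential is
$\det(\mathbf m_{jl})_{0\le j,l<N}$. By (\ref{ladder}) this product sends $|0\ra$ to
$(-1)^{N(N-1)/2}|N,-N,0\ra$. Hence
\begin{equation}\label{det}
\tau^{[0]}_{N,0}=(-1)^{\frac{N(N-1)}2}\det(\mathbf m_{jl})_{0\le j,l<N},
\end{equation}
and Proposition \ref{main} becomes
\[
\left(\tau^B_{N,0}(s,0|h)\right)^2=\det\left(\mathbf m_{jl}(s,-s)\right)_{0\le j,l<N}.
\]
For $a=0$ and even $N$ this is the relation of \cite{ASM}.

For $N=1$ and zero times, (\ref{tauB}) gives $\tau^B_{1,0}=a_0$ and (\ref{det}) gives
$\tau^{[0]}_{1,0}=+a_0^2$. Neither value depends on Lemma \ref{model}, so this is an
independent check of the sign in Remark \ref{sign}.

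\section{Outlook}

Lemma \ref{model} and the identity $h\hat h=h\ot h\ot1$ do not involve the currents. They are
therefore available for the multicomponent BKP hierarchies of \cite{KL} as well, where one
would relabel the fermions and repeat the recursion (\ref{step}) in each component. We do
not work out those signs here.

\appendix
\section{Hirota equations}

Instead of asking that $h\in B_\infty$, one may ask only for the fermionic Hirota equation
\[
[h\ot h,\Omega_B]=0\quad\text{on }S\ot S,\qquad \Omega_B=\sum_vv\ot v^\dag ,
\]
where $v$ runs over $\varphi,\psi_j,\psi^\dag_j$. The corresponding equation on the KP side
\cite{JM} is $[g\ot g,\Omega]=0$, with
\[
\Omega=\psi\ot\psi^\dag+\sum_{a,j}\psi^{(a)}_j\ot\psi^{\dag(a)}_j
=\frac12\sum_v(v-i\hat v)\ot(v^\dag+i\hat v^\dag).
\]
By Lemma \ref{model}, $F\ot F=S^{\ot4}\ot\C^4$ and $\Omega$ is a sum of four terms. Each of
them is $\Omega_B$, acting on two of the factors $S$, times a constant matrix on $\C^4$.
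For $g=h\hat h$ we have $g\ot g=h^{\ot4}\ot1$, which commutes with all four. So the BKP
equation for $h$ implies the KP equation for $g$.

Finally, $\psi\ot\psi^\dag$ kills every tensor product of two right vectors, or of two left
vectors, in which the extra mode has the same occupation number $\kappa$. Between such
vectors only the two-component part of $\Omega$ remains. This is why (\ref{tauKP}) is a
two-component 2-KP tau function for both values of $\kappa$.

\end{document}
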